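\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}

\begin{document}

\title[Short proofs for traces and direct finiteness]{Short proofs for canonical traces and direct finiteness of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{16S88, 16W10, 16P99}

\keywords{Leavitt path algebra, canonical trace, positive, faithful, directly finite, stably finite}

\begin{abstract}
Va\v s characterized the positive and the faithful canonical traces on the Leavitt path algebra of an arbitrary graph, and proved that this algebra is directly finite exactly when no cycle has an exit. We give short proofs of both results from the defining relations.

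For traces, we expand an element $x$ in an orthogonal family, so that the trace of $xx^*$ becomes a weighted sum of squares. For direct finiteness, we show that if no cycle has an exit, then any finitely many elements lie in a subalgebra which is a finitely generated module over a commutative subalgebra. The second argument needs no auxiliary graph, uniqueness theorem, structure theorem or groupoid. It also gives Steinberg's extension of the result to stable finiteness over a commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Traces and finiteness are closely related in operator theory, and both notions make sense for Leavitt path algebras. Motivated by the work of Pask and Rennie \cite{PR} on graph $C^*$-algebras, Va\v s \cite{Vas} established two main results on the Leavitt path algebra $L_K(E)$ of an arbitrary graph $E$ over a field $K$. The first decides whether a canonical trace is positive, and whether it is faithful, from its values on the vertices \cite[Theorems 3.4 and 3.5]{Vas}. The second states that $L_K(E)$ is directly finite if and only if no cycle of $E$ has an exit \cite[Theorem 4.12]{Vas}. We give simpler proofs of both, in full generality. Section \ref{section_prelim} fixes the notation, and the two sections after it are independent of each other.

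Section \ref{section_traces} treats traces. The argument in \cite{Vas} sorts monomials into comparability classes and then runs a recursion with three cases, once for positivity and again for faithfulness. For complex scalars, there are also approaches through conditional expectations \cite[Section 3]{PRS} and through invariant means on groupoids \cite{St}, but the theorem of \cite{Vas} allows any involutive field and values in an involutive algebra. We replace the recursion by one formula for the trace of $xx^*$ (Lemma \ref{expansion}) and read both characterizations from it (Theorem \ref{traces}). The orthogonal family behind the formula is modeled on the familiar matrix units in the core of a graph $C^*$-algebra (see, for example, \cite[Section 3]{RSY}), except that we use it in all degrees at once.

Section \ref{section_finite} treats direct finiteness. Here the difficulty is to show that the absence of exits is sufficient, and we know of three earlier proofs. Va\v s embeds Cohn-Leavitt algebras of finite subgraphs in $L_K(E)$ following \cite{AG}, identifies them with Leavitt path algebras of other graphs by the Graded Uniqueness Theorem, and invokes the case of finite graphs from \cite{AV}. Hazrat, Rangaswamy and Srivastava \cite[Section 3]{HRS} shorten this by combining the subalgebra construction of \cite{AR} with the description of Leavitt path algebras of finite no-exit graphs as sums of matrix rings. Steinberg \cite[Theorem 4.13]{St} obtains stable finiteness over any commutative ring from a direct limit theorem, groupoid models of relative Cohn path algebras, and a criterion involving orbits and isotropy groups.

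All three proofs first identify a suitable subalgebra with a known algebra. We show that this step can be omitted. In the span of the monomials of a finite subgraph, the elements $qcq^*$, with $c$ a cycle, and their adjoints commute, and every long monomial is a shorter one times such an element. So this span is a finitely generated module over a commutative ring (Proposition \ref{module_finite}). The textbook fact that a surjective endomorphism of such a module is injective then gives the theorem, in Steinberg's stronger form (Theorem \ref{no-exit}). The elements $qcq^*$ are well known from descriptions of the center of $L_K(E)$ \cite{CMMSS}, and the fact on endomorphisms is due to Vasconcelos \cite{Vasc}. Our contribution is the direct route from one to the other. We include proofs of the standard facts that we use.

\section{Leavitt path algebras and finite subgraphs}
\label{section_prelim}

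Let $E=(E^0,E^1,\so,\ra)$ be a directed graph, with no restriction on its size. Vertices count as paths of length zero, and $|p|$ denotes the length of a path $p$. A vertex $v$ is {\em regular} if $\so^{-1}(v)$ is finite and nonempty. A {\em cycle} is a closed path of positive length whose edges have distinct sources, and $E$ is {\em no-exit} if each vertex on a cycle emits only one edge.

Let $K$ be a nonzero commutative unital ring with an involution, which may be the identity. The {\em Leavitt path algebra} $L_K(E)$ is the $K$-algebra with generators $v\in E^0$ and $e,e^*$ for $e\in E^1$, and relations
\begin{itemize}
\item[(V)] $vw=\delta_{v,w}v$ for $v,w\in E^0$,
\item[(E)] $\so(e)e=e=e\ra(e)$ and $\ra(e)e^*=e^*=e^*\so(e)$ for $e\in E^1$,
\item[(CK1)] $e^*f=\delta_{e,f}\ra(e)$ for $e,f\in E^1$,
\item[(CK2)] $v=\sum_{e\in\so^{-1}(v)}ee^*$ for regular $v$.
\end{itemize}
The first three relations show that, for paths $p$ and $q$,
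\begin{equation}\label{product}
q^*p=\begin{cases}
\alpha&\text{if $p=q\alpha$ for a path $\alpha$,}\\
\alpha^*&\text{if $q=p\alpha$ for a path $\alpha$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Hence $L_K(E)$ is spanned by the {\em monomials} $pq^*$, where $p$ and $q$ are paths with the same range. Its involution is given by $(apq^*)^*=a^*qp^*$ for $a\in K$.

For a finite subgraph $F$ of $E$, let $A_F\subseteq L_K(E)$ be the span of the monomials $pq^*$ with $p$ and $q$ in $F$. By \eqref{product}, $A_F$ is a $*$-subalgebra, and its identity is $1_F=\sum_{v\in F^0}v$. Every finite subset of $L_K(E)$ lies in some $A_F$. We never need a basis or a presentation of $A_F$.

The following standard fact is used only for the easy directions of the two theorems.

\begin{lemma}\label{nonzero}
Every vertex is nonzero in $L_K(E)$.
\end{lemma}
\begin{proof}
Let $\Omega$ consist of the infinite paths and the finite paths whose range is not regular. Every vertex is the source of a member of $\Omega$, obtained by following edges for as long as the current vertex is regular. On the free $K$-module with basis $\Omega$, put $v\cdot\xi=\xi$ if $\so(\xi)=v$, put $e\cdot\xi=e\xi$ and $e^*\cdot e\xi=\xi$ if $\so(\xi)=\ra(e)$, and let the generators act as zero in all other cases. These operators satisfy the defining relations, where (CK2) holds because a member of $\Omega$ with a regular source has a first edge. No vertex acts as zero.
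\end{proof}

\section{Positivity and faithfulness of canonical traces}
\label{section_traces}

In this section, $K$ is a field and $R$ is an involutive $K$-algebra, so that $(ar)^*=a^*r^*$ for $a\in K$ and $r\in R$. We follow the terminology of \cite{Vas}.

An element $r$ of a $*$-ring is {\em positive}, written $r\geq0$, if it is a finite sum of elements $r_ir_i^*$. We write $r>0$ if, in addition, $r\neq0$. If $r\geq 0$ in $R$ and $a\in K$, then $aa^*r\geq0$. The algebra $R$ is {\em positive definite} if $\sum_i r_ir_i^*=0$ forces all $r_i=0$. In that case, a sum of positive elements vanishes only if each summand does.

\begin{definition}
A $K$-linear map $t:L_K(E)\to R$ is a {\em trace} if $t(xy)=t(yx)$ for all $x$ and $y$. A trace is {\em canonical} if $t(pq^*)=\delta_{p,q}t(\ra(p))$ for all monomials $pq^*$. It is {\em positive} if $x\geq0$ implies $t(x)\geq0$, and {\em faithful} if $x>0$ implies $t(x)>0$.
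\end{definition}

For a vertex $v$ and a finite set $I\subseteq\so^{-1}(v)$, possibly empty, put
\[g(v,I)=v-\sum_{e\in I}ee^*.\]
By (CK1), this is a projection (a selfadjoint idempotent), and $g(v,I)e=0$ for $e\in I$. If $t$ is canonical and $p,p'$ are paths with range $v$, then evaluating $t$ term by term gives
\begin{equation}\label{value}
t(g(v,I))=t\Big(v-\sum_{e\in I}\ra(e)\Big)\quad\text{and}\quad
t\big(p\,g(v,I)\,p'^*\big)=\delta_{p,p'}\,t(g(v,I)).
\end{equation}

\begin{lemma}\label{expansion}
Every $x\in L_K(E)$ can be written as a finite sum $x=\sum_{p,q}a_{p,q}\,ph_qq^*$, where $a_{p,q}\in K$ and each $h_q$ has the form $g(\ra(q),I_q)$, in such a way that
\begin{equation}\label{squares}
t(xx^*)=\sum_{p,q}a_{p,q}a_{p,q}^*\,t(h_q)
\end{equation}
for every canonical $K$-linear trace $t$.
\end{lemma}
\begin{proof}
Write $x$ as a linear combination of monomials $pq^*$. Choose a finite set $Q$ of paths which contains every $q$ that occurs and is closed under taking initial segments. For $q\in Q$, put
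\[I_q=\{e\in\so^{-1}(\ra(q))\mid qe\in Q\}\quad\text{and}\quad h_q=g(\ra(q),I_q).\]
Then
\[pq^*=ph_qq^*+\sum_{e\in I_q}(pe)(qe)^*.\]
Since $Q$ is finite, repeated use of this identity terminates. Collecting terms gives $x=\sum a_{p,q}\,ph_qq^*$, summed over distinct pairs $(p,q)$ with $q\in Q$ and $\ra(p)=\ra(q)$.

For $q,q'\in Q$ we have
\[h_qq^*q'h_{q'}=\delta_{q,q'}h_q.\]
This is clear if $q=q'$ or if $q^*q'=0$. Otherwise, by \eqref{product} and after taking adjoints if necessary, $q'=qe\alpha$ for an edge $e$ and a path $\alpha$. Then $e\in I_q$, so $h_qq^*q'=h_qe\alpha=0$. It follows that
\[xx^*=\sum_{p,p',q}a_{p,q}a_{p',q}^*\,ph_qp'^*,\]
and \eqref{value} gives \eqref{squares}.
\end{proof}

We now obtain \cite[Theorems 3.4 and 3.5]{Vas} together.

\begin{theorem}\label{traces}
Let $t:L_K(E)\to R$ be a canonical $K$-linear trace. Then $t$ is positive if and only if
\begin{itemize}
\item[(P)] $t\big(v-\sum_{e\in I}\ra(e)\big)\geq0$ for every vertex $v$ and every finite $I\subseteq\so^{-1}(v)$.
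\end{itemize}
If $R$ is positive definite, then $t$ is faithful if and only if it satisfies {\em (P)} and
\begin{itemize}
\item[(F)] $t(v)>0$ for every vertex $v$.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{value}, condition (P) says that $t(g(v,I))\geq0$ for all $v$ and $I$. It is necessary for positivity because projections are positive, and it is sufficient by \eqref{squares}. A faithful trace is positive, and it satisfies (F) by Lemma \ref{nonzero}.

Suppose that $R$ is positive definite and that (P) and (F) hold. We first show that $t(g(v,I))=0$ implies $g(v,I)=0$. If there were an edge $e\in\so^{-1}(v)\setminus I$, we would have
\[t(g(v,I))=t(g(v,I\cup\{e\}))+t(\ra(e))>0.\]
So $I=\so^{-1}(v)$, and this set is nonempty because $t(v)\neq0$. Thus $v$ is regular, and $g(v,I)=0$ by (CK2).

Now let $t(xx^*)=0$. The summands in \eqref{squares} are positive, so they all vanish. For each pair $(p,q)$, either $a_{p,q}=0$, or $t(h_q)=0$ and hence $h_q=0$. Therefore $x=0$. Finally, if $t(\sum_i x_ix_i^*)=0$, then every $t(x_ix_i^*)$ vanishes, and so does every $x_i$. Hence $t$ is faithful.
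\end{proof}

\section{Commutative subalgebras and direct finiteness}
\label{section_finite}

We return to an arbitrary nonzero commutative unital ring $K$ with involution. The definitions below agree with those of \cite{Vas} and \cite{St}.

\begin{definition}
A ring $B$ is {\em directly finite} if, for every idempotent $u$ and all $x,y\in uBu$, the relation $xy=u$ implies $yx=u$. It is {\em stably finite} if $M_n(B)$ is directly finite for all $n\geq1$. A $*$-ring $B$ is {\em finite} if, for every idempotent $u$ and all $x\in uBu$, the relation $xx^*=u$ implies $x^*x=u$.
\end{definition}

A directly finite $*$-ring is finite, since $xx^*=u$ gives $u^*=u$ and thus $x^*\in uBu$.

The next lemma is an immediate consequence of Vasconcelos' result \cite{Vasc} (see also \cite[Theorem 2.4]{Mat}). We include the usual determinant argument.

\begin{lemma}\label{determinant}
Let $B$ be a unital ring and $C$ a commutative unital subring, not necessarily central. If $B$ is finitely generated as a right $C$-module, then $B$ is directly finite.
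\end{lemma}
\begin{proof}
Let $u$ be an idempotent and let $x,y\in uBu$ satisfy $xy=u$. The right $C$-module $M=uB$ has finitely many generators $m_i$. Its endomorphism $\varphi(m)=xm$ is onto because $m=\varphi(ym)$, so $m_i=\sum_j\varphi(m_j)c_{ij}$ for some $c_{ij}\in C$. View $M$ as a $C[X]$-module, with $X$ acting as $\varphi$. Multiplying these equations by the adjugate of the matrix $(\delta_{i,j}-c_{ij}X)$ shows that its determinant annihilates $M$. This polynomial has constant term $1$, so $\ker\varphi=0$. Since $\varphi(u-yx)=x-ux=0$, we get $yx=u$.
\end{proof}

\begin{proposition}\label{module_finite}
If $E$ is no-exit and $F$ is a finite subgraph, then $A_F$ is finitely generated as a right module over a commutative unital subalgebra.
\end{proposition}
\begin{proof}
Let $v$ be a vertex on a cycle. As there are no exits, there is a unique cycle $c_v$ based at $v$. There is also exactly one path of each length with source $v$, and it runs around $c_v$. By (CK2), $ee^*=\so(e)$ for each edge $e$ of $c_v$. So every path $\alpha$ with source $v$ and range $w$ satisfies
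\begin{equation}\label{cycle}
\alpha\alpha^*=v\quad\text{and}\quad\alpha c_w=c_v\alpha,
\end{equation}
the last two paths having the same source and the same length. For each path $q$ in $F$ whose range $v$ lies on a cycle of $F$, put
\[z_q=qc_vq^*\in A_F.\]
Let $C$ be the subalgebra generated by $1_F$ and all the elements $z_q$ and $z_q^*$.

{\em The algebra $C$ is commutative.} We have $z_qz_q^*=qq^*=z_q^*z_q$, since $c_vc_v^*=v=c_v^*c_v$. If $q'=q\alpha$ and $w=\ra(\alpha)$, then \eqref{cycle} gives
\[z_{q'}=q\alpha c_w\alpha^*q^*=qc_v\alpha\alpha^*q^*=z_q.\]
If neither of $q,q'$ is an initial segment of the other, then $q^*q'=q'^*q=0$. In that case the product of $z_q$ or $z_q^*$ with $z_{q'}$ or $z_{q'}^*$ is zero in either order. So the generators of $C$ commute.

{\em The right $C$-module $A_F$ is finitely generated.} Let $N=|F^0|$. A path in $F$ of length at least $N$ repeats a vertex, so it traverses a cycle of $F$, which it cannot then leave. Such a path therefore ends with the full cycle $c_v$ based at its range $v$. For paths $p$ and $q$ in $F$ with this range $v$, we have
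\[(pc_v)q^*=(pq^*)z_q\quad\text{and}\quad p(qc_v)^*=(pq^*)z_q^*.\]
Thus a monomial of $F$ in which either path has length at least $N$ is a monomial of smaller total length times an element of $C$. By induction on the total length, $A_F$ is generated by the finitely many monomials $pq^*$ of $F$ with $|p|,|q|<N$.
\end{proof}

For a field $K$, the equivalence of the last three conditions below is \cite[Theorem 4.12]{Vas}. The first condition and the passage to commutative rings are from \cite[Theorem 4.13]{St}.

\begin{theorem}\label{no-exit}
For an arbitrary graph $E$, the following are equivalent.
\begin{enumerate}
\item $L_K(E)$ is stably finite.
\item $L_K(E)$ is directly finite.
\item $L_K(E)$ is finite.
\item $E$ is no-exit.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are immediate.

For (3) $\Rightarrow$ (4) we use the usual argument, as in \cite[Proposition 4.3]{Vas}. Suppose that a cycle $c$ is based at $v$ and that $v$ emits an edge $e$ other than the first edge of $c$. Then $e^*c=0$. Since $c^*\in vL_K(E)v$ and $c^*c=v$, finiteness gives $cc^*=v$. Hence $\ra(e)=e^*ve=e^*cc^*e=0$, contrary to Lemma \ref{nonzero}.

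For (4) $\Rightarrow$ (1), take $x,y,u\in M_n(L_K(E))$ with $u^2=u$, $uxu=x$, $uyu=y$ and $xy=u$. Choose a finite subgraph $F$ such that all their entries lie in $A_F$, and let $C$ be the commutative subalgebra given by Proposition \ref{module_finite}. Embed $C$ in $M_n(A_F)$ as the matrices $\operatorname{diag}(z,\dots,z)$. As a right $C$-module, $M_n(A_F)$ is a direct sum of $n^2$ copies of $A_F$, so it is finitely generated. Lemma \ref{determinant} now gives $yx=u$.
\end{proof}

The proof of (4) $\Rightarrow$ (1) uses (CK2) only in \eqref{cycle}, that is, only at vertices on cycles. It therefore applies unchanged to a Cohn-Leavitt algebra of a no-exit graph in which (CK2) is imposed at all such vertices, and so it also gives the sufficiency in \cite[Corollary 4.13]{Vas}.

\end{document}
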